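\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal bounds and limit laws for super-elastic collisions of nanoclusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The restitution coefficient $e$ of clusters at temperature $T$ is studied analytically for a sharply prescribed impact energy $K$.
In the first half, we prove that the Langevin description of a collision obeys the optimal bound $P(e>r)\le\exp[-(r^2-1)K/T]$, for any strength of damping.
We also show that no such bound holds for general Hamiltonian clusters, contrary to an expectation of Tasaki.
In the second half, we derive the distribution of $e$ from the Langevin equation, with error bounds.
For weakly damped Hertzian spheres it is Gaussian, and its mean exceeds unity below $K=3T/5$.
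In the limit of slow impacts it is universal and non-Gaussian: $P(e>1)$ tends to $0.863$, and the mean diverges as $K^{-1/4}$.
\end{abstract}

\section{Introduction}

Two bodies which approach with the relative speed $V$ and separate with the speed $V'$ have the restitution coefficient $e=V'/V$.
The second law of thermodynamics excludes $e>1$ in head-on collisions of macroscopic bodies.
For nanoclusters, however, the impact energy $K=MV^2/2$, with the reduced mass $M$, can be as small as the temperature $T$ (we set $k_B=1$).
The thermal motion can then accelerate the rebound.

Hayakawa and Kuninaka observed such super-elastic collisions in simulations of Lennard-Jones clusters.\cite{HK,KH07}
For repulsive clusters they found a roughly Gaussian histogram of $e$.
They fitted its mean by the law $1-e\propto V^{1/5}$ of the quasi-static theory,\cite{KK,BSHP,MO} with the limit at $V=0$ replaced by a constant above unity.
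They also argued for a Langevin description of the impact, but did not use its random force.
Later papers introduced a Gaussian phenomenology with a fitted mean and variance,\cite{KH09} and examined numerically the roles of metastable structures\cite{KH12} and of vibrational modes.\cite{MH}
A random restitution coefficient had been derived earlier for one-dimensional rods.\cite{GZ}

The rigorous results we know of require a spread in the impact speed.\cite{Tasaki,MT}
The strongest is due to Tasaki,\cite{Tasaki} who treated a Hamiltonian cluster, internally in equilibrium, which hits a repulsive wall.
For an initial momentum smeared over the width $\sqrt{MT}$, he proved a tail bound and
\begin{equation}\label{tasaki}
\langle e\rangle\le 1+\frac{2}{u_0}+325\,u_0^2\exp(-u_0),\qquad u_0\equiv V\sqrt{M/T}.
\end{equation}
He expected both bounds to remain valid when the width tends to zero, and left this as a problem.
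The question matters here because the simulations prescribe $V$.

In this paper, we work at a sharp impact speed.
In the first part, we answer Tasaki's question.
Section 2 introduces the Langevin equation, which is the quasi-static theory with its thermal noise retained.
In section 3, we prove for this equation an optimal tail bound, which implies $\langle e\rangle\le1+u_0^{-2}$.
In section 4, we show by a two-atom example that the expectation is false for general Hamiltonian clusters.
In the second part, we derive the distribution of $e$ from the Langevin equation.
Section 5.1 gives the Gaussian law, with its mean, its variance and $P(e>1)$ expressed through the deterministic energy loss.
Section 5.2 gives the different law of very slow impacts.
Section 6 compares the results with the published simulations and states their limitations.

\section{The Langevin equation}

Let $x\ge0$ be the compression of the clusters and $v=\dot x$.
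We consider
\begin{equation}\label{langevin}
M\,dv=-U'(x)\,dt-\gamma(x)v\,dt+\sqrt{2T\gamma(x)}\,dB,\qquad x(0)=0,\quad v(0)=V>0,
\end{equation}
where $B$ is a standard Brownian motion.
The amplitude of the noise is fixed by the fluctuation-dissipation relation.
The collision ends at the first return to $x=0$, where $v=-V'$.

We call $(U,\gamma)$ a \emph{contact law} if it has the following properties.
The potential $U$ is $C^1$ with $U(0)=0$.
The friction $\gamma$ is continuous, is positive for $x>0$, and has $\int_0^\infty\gamma\,dx=\infty$.
The ratio $U'/\gamma$ has a finite limit at $x=0$ and exceeds a positive constant for large $x$.
Cohesive wells and barriers are allowed.
The main examples are the power laws
\begin{equation}\label{power}
U'(x)=kx^p,\qquad \gamma(x)=\gamma_0x^q,\qquad p\ge q\ge0,\qquad \nu\equiv\frac{p+1}{q+1}.
\end{equation}
The quasi-static theory of spheres has $p=3/2$, $q=1/2$ and $\nu=5/3$.

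Let us introduce
\[
u=v\sqrt{\frac MT},\qquad y=\frac1{\sqrt{MT}}\int_0^x\gamma(x')\,dx',\qquad ds=\frac{\gamma(x)}{M}\,dt,\qquad W(y)=\frac{U(x)}T .
\]
With a new Brownian motion, eq.~(\ref{langevin}) becomes
\begin{equation}\label{reduced}
dy=u\,ds,\qquad du=-[W'(y)+u]\,ds+\sqrt2\,dB,\qquad (y,u)|_{s=0}=(0,u_0).
\end{equation}
Here $W$ is $C^1$ on $[0,\infty)$, and $W\propto y^\nu$ for (\ref{power}).
We write $\tau$ for the return time to $y=0$ and $\hat u=-u(\tau)$, so that $e=\hat u/u_0$ and $K/T=u_0^2/2$.
We denote by
\[
Q_u(b)\equiv P_u(\hat u>b)
\]
the tail of the rebound speed for the impact speed $u$.

The process with $du=\sqrt2\,dB$ will be called \emph{free}, and its law will be written $P^0$.
We use two known facts about it.
First, $\tau$ is finite, and $e$ has McKean's density\cite{McKean}
\begin{equation}\label{mckean}
\rho(r)=\frac{3}{2\pi}\,\frac{r^{3/2}}{1+r^3}\qquad(r>0)
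\end{equation}
for every $u_0>0$.
Its tail $\int_r^\infty\rho$ is at most $(3/\pi)r^{-1/2}$, and is asymptotic to this value.
Second, there is an absolute constant $C$ such that\cite{Goldman,GJW}
\begin{equation}\label{survival}
P^0_{u_0}(\tau>s)\le C\,u_0^{1/2}s^{-1/4}.
\end{equation}

We also use standard stochastic calculus.\cite{RY}
Extend $W$ to a $C^1$ function on the real line, with $W'$ a negative constant near $-\infty$.
The energy $u^2/2+W$ has the drift $1-u^2\le1$, so there is no explosion.
By Girsanov's theorem, (\ref{reduced}) has a unique weak solution.
It is a strong Markov process, and its law on bounded time intervals is equivalent to the free one.
The Gibbs distribution $Z^{-1}\exp[-u^2/2-W(y)]$ is stationary; this is classical for smooth $W$, and follows for our $W$ by uniform $C^1$ approximation.
Since all transition probabilities are equivalent to the Lebesgue measure, the process is ergodic, and $\tau<\infty$ almost surely from every initial point.
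The equivalence with the free process also gives $\hat u>0$ almost surely, and $Q_u(b)>0$ for all $u,b>0$.

\section{The upper bound of the restitution coefficient}

In this section, we prove the following form of the second law.

\begin{theorem}\label{bound}
For every contact law, every $V>0$ and every $r\ge1$,
\begin{equation}\label{tail}
P(e>r)\le\exp\left[-(r^2-1)\frac KT\right],\qquad \langle e^2\rangle\le1+\frac TK .
\end{equation}
For every $K$, $T$ and $r$, each right-hand side is the supremum of the left-hand side over all contact laws.
\end{theorem}

In particular, $\langle e\rangle\le(1+2u_0^{-2})^{1/2}\le1+u_0^{-2}$.
The proof has two ingredients.
Equilibrium gives an identity for an average over impact speeds.
A monotonicity property then converts it into a bound at a single speed.

\subsection{The invariance of the thermal flux}

The first ingredient is familiar from gas-surface scattering.\cite{Cercignani}
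We include a proof for eq.~(\ref{reduced}).

\begin{lemma}\label{flux}
For $b\ge0$, we have $\int_0^\infty u\exp(-u^2/2)\,Q_u(b)\,du=\exp(-b^2/2)$.
\end{lemma}

\begin{proof}
Consider the stationary process on the whole line.
Let $f$ be continuous with compact support, and vanish on an interval $[-\eta,\eta]$.
Let $N_c$ be the sum of $f(u(s))$ over the times $s\in[0,1]$ with $y(s)=c$.
For a test function $\psi$, a change of variables gives
$\int\psi(c)N_c\,dc=\int_0^1\psi(y)f(u)|u|\,ds$.
Hence
\begin{equation}\label{rice}
\langle N_c\rangle=Z^{-1}\exp[-W(c)]\int f(u)|u|\exp(-u^2/2)\,du
\end{equation}
for almost every $c$.
Since only transversal crossings are counted, $N_c\to N_0$ almost surely as $c\to0$.
The velocity vanishes between any two visits to the same level.
Thus $|N_c|\le(1+n)\max|f|$, where $n$ counts the passages of $|u|$ from $0$ to $\eta$ during $[0,1]$.
The upcrossing inequality gives $\langle n\rangle<\infty$, because $\langle|W'(y)+u|\rangle<\infty$.
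By dominated convergence, (\ref{rice}) holds at $c=0$.

Therefore the upward and the downward transversal crossings of $y=0$ both occur at the rate $Z^{-1}\mu(du)$, where $\mu(du)=u\exp(-u^2/2)\,du$ is a probability distribution of speeds.
Pair each upward crossing with the next visit to $y=0$.
By the strong Markov property, the pairs with a final speed in a set $S$ begin at the rate $Z^{-1}\int\mu(du)P_u(\hat u\in S)$.
By stationarity they end at the same rate.
Different pairs end at different downward crossings, so $\int\mu(du)P_u(\hat u\in S)\le\mu(S)$.
Both sides are probability measures in $S$, and hence they are equal.
\end{proof}

\subsection{The monotonicity of the rebound speed}

The second ingredient uses the fact that the phase space is a half-plane.
The idea that forced crossings of paths give order properties of hitting distributions is due to Karlin and McGregor,\cite{KM} and to Fomin for planar domains.\cite{Fomin}
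We give a direct argument for our degenerate diffusion.

\begin{lemma}\label{mono}
For $0\le b<b'$, the ratio $Q_u(b')/Q_u(b)$ is nondecreasing in $u$.
In particular, $Q_u(b')$ is nondecreasing in $u$.
\end{lemma}

\begin{proof}
Suppose that, for some $u_1<u_2$ and $0<c<1$, the ratio is above $c$ at $u_1$ and below $c$ at $u_2$.
Put $f=1_{(b',\infty)}-c\,1_{(b,\infty)}$, and let $h(y,u)$ be the mean of $f(\hat u)$ for the process started at $(y,u)$.
On the outgoing boundary, put $h(0,-u)=f(u)$.
Then $h(0,u_1)>0>h(0,u_2)$.

Let $X_s$ be the value of $h$ along the path stopped at $\tau$.
By the strong Markov property, $X$ equals the conditional expectation of $f(\hat u)$ at every bounded stopping time.
By the optional section theorem, $X$ is thus a bounded martingale with almost surely right-continuous paths.

Start from $(0,u_1)$.
If $X$ fell to $X_0/2$ or below almost surely, optional stopping would give $X_0\le X_0/2$.
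Hence there is a path along which $h>0$ throughout.
It ends at a point $(0,-b_1)$ with $f(b_1)>0$, so $b_1>b'$.
In the same way, there is a path from $(0,u_2)$ along which $h<0$.
It ends at a point $(0,-b_2)$ with $b_2\le b'$.

Both paths are continuous and lie in $y>0$ except for their end points.
These end points are interlaced on the line $y=0$:
\[
-b_1<-b_2<u_1<u_2 .
\]
By the Jordan curve theorem the paths intersect, which contradicts the signs of $h$.
The last assertion is the case $b=0$.
\end{proof}

\subsection{The bound and its optimality}

\begin{proof}[Proof of Theorem \ref{bound}]
The two lemmas give
\[
\exp(-b^2/2)\ge\int_{u_0}^\infty u\exp(-u^2/2)\,Q_u(b)\,du\ge \exp(-u_0^2/2)\,Q_{u_0}(b).
\]
With $b=ru_0$, this is the first inequality in (\ref{tail}).
Integration over $r^2$ gives the second.

For the optimality, take a constant $\gamma$ and fix $0<u_-<u_0<u_+$.
Let $W_1$ be a smooth function on $[0,1]$ which rises with positive slope from $0$ to a maximum strictly between $u_-^2/2$ and $u_0^2/2$, and then falls to $W_1(1)=-D$ with $W_1'(1)=0$.
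Put $W(y)=W_1(y/\lambda)$ on $[0,\lambda]$ and $W=-D$ on $[\lambda,\lambda+D]$, and let $W$ grow quadratically beyond.
We let first $\lambda\to0$ and then $D\to\infty$.

In the variables $y/\lambda$ and $s/\lambda$, the friction and the variance of the noise are $O(\lambda)$.
The first passage through the layer $[0,\lambda]$ therefore converges in probability to the conservative motion.
The impact at $u_-$ is reflected by the barrier, so $Q_{u_-}(b)\to0$ for $b\ge u_0$.
The impacts at $u_0$ and $u_+$ reach $y=\lambda$ with the limiting speeds $(u_0^2+2D)^{1/2}$ and $(u_+^2+2D)^{1/2}$, which differ by $O(D^{-1/2})$.

With a probability tending to one, both then stay for a unit time in the flat part, where (\ref{reduced}) is linear.
After that time, the two solutions of the linear equation are Gaussian with the same nondegenerate covariance, and their means differ by $O(D^{-1/2})$.
Their total variation distance tends to zero, so $Q_{u_+}(b)-Q_{u_0}(b)\to0$.
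On the other hand, the two lemmas give
\[
\exp(-b^2/2)\le Q_{u_-}(b)+\exp(-u_-^2/2)\,Q_{u_+}(b)+\exp(-u_+^2/2).
\]
Letting finally $u_-\uparrow u_0$ and $u_+\to\infty$, we obtain a sequence of contact laws with $Q_{u_0}(b)\to\exp[(u_0^2-b^2)/2]$ for all $b\ge u_0$.
By Fatou's lemma, the same sequence saturates the bound on $\langle e^2\rangle$.
\end{proof}

\section{A mechanical model without the bound}

One might expect Theorem \ref{bound} to follow from thermal equilibrium alone.
In this section, we show that it does not.
Tasaki's class\cite{Tasaki} consists of atoms bound by arbitrary pair potentials, which are bounded below and infinite beyond some distance.
They hit a flat wall whose force is repulsive, and is bounded away from zero deep inside the wall.
The internal state is canonical, and $M$ is now the total mass.

\begin{theorem}\label{dimer}
Let $M,T,V>0$, $r>1$ and $0<\kappa<1$ be arbitrary.
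There are a two-atom cluster and a purely repulsive wall such that, for the impact speed $V$ and a canonical internal state,
\[
P(e>r)>1-\kappa .
\]
The same holds for all impact speeds in an interval around $V$.
\end{theorem}

Thus $\langle e\rangle$ is unbounded at any fixed $u_0$, however large.
Neither (\ref{tasaki}) nor the tail bound which accompanies it survives at zero width.
Individual events with $e>1$ are known to occur for two atoms,\cite{Tasaki} whereas here nearly all collisions have a large gain.
The mechanism is related in spirit to microcanonical Szilard engines,\cite{MP,VJ} which exploit a sharply known energy.

\begin{proof}
Take two atoms of mass $M/2$ with the normal coordinates $X\pm\xi$.
The transverse relative coordinates are confined to a box and decouple.
The internal energy is $H=M\dot\xi^2/2+\phi(\xi)$, where, in a fixed unit of length,
\[
\phi(\xi)=\begin{cases}0&|\xi|<1-\eta,\\ -D&1-\eta\le|\xi|\le1,\\ \infty&|\xi|>1,\end{cases}
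\qquad D=r^2K .
\]
Choose $\eta$ so small that $\eta\exp(D/T)<\kappa$.
The canonical probability of the two narrow wells is then less than $\kappa$.
Hence the initial internal energy satisfies $P(H_0>0)>1-\kappa$.
We can therefore choose $0<g<V^2/12$ such that the event
\begin{equation}\label{good}
H_0>40Mg/\eta^2
\end{equation}
has a probability above $1-\kappa$.
The wall potential for an atom at $x$ is $0$ for $x<0$, is $Mgx/2$ for $0\le x<L$, and is infinite for $x\ge L$.
We require only
\begin{equation}\label{window}
2<\frac{V^2}{2g}-L<3 .
\end{equation}

Let us follow a motion with (\ref{good}) until an atom first hits the hard wall.
We have $-g\le\ddot X\le0$, with $\ddot X=0$ for $X<-1$ and $\ddot X=-g$ for $X>1$.
Thus the cluster keeps advancing, and $|\dot X^2-V^2+2gX|\le2g$ for $1\le X\le L$.
In particular,
\[
2g\le\dot X^2\le10g\qquad\text{for }L-1\le X\le L .
\]
For $X>1$ the force is uniform and does not affect $\xi$.
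The conservation of the total energy gives $|H-H_0|\le Mg$ there, so $H\ge H_0/2>0$.
Consequently $\xi$ oscillates over the whole interval $[-1,1]$ with $|\dot\xi|\ge\sqrt{H_0/M}$.
It reaches $|\xi|=1$ in every time interval of length $2\sqrt{M/H_0}$.

The hit occurs when $X+|\xi|=L$.
It thus occurs at most $2\sqrt{M/H_0}$ after $X$ has passed $L-1$.
During this time $X$ advances by at most $\sqrt{40Mg/H_0}<\eta$.
Hence $|\xi|>1-\eta$ at the hit: the pair is inside a narrow well, and $M\dot\xi^2/2=H+D>D$.

By symmetry, let the atom at $X+\xi$ be the one which hits.
Since $|\dot\xi|>V\ge\dot X$, we have $\dot\xi>0$.
The reflection reverses $\dot X+\dot\xi$ and preserves $\dot X-\dot\xi$, so the new velocity of the center of mass is $-\dot\xi<-rV$.
The repulsive wall can only decrease $\dot X$ afterwards.
Therefore $e>r$.
The strict inequalities used above persist for nearby impact speeds.
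\end{proof}

The discontinuities of the potentials are not essential.
For a given initial state, only finitely many $L$ in the range (\ref{window}) make the hit coincide with $|\xi|=1$.
By Fubini's theorem we can choose $L$ so that this has probability zero.
Until just after the hit, almost every motion with (\ref{good}) then meets the discontinuities finitely many times, transversally and one at a time.
It is thus the limit of the motions in steep smooth potentials with a repulsive wall.
Since the canonical distributions also converge, the theorem holds for sufficiently steep smooth potentials.

\section{The distribution function of the restitution coefficient}

We return to eq.~(\ref{langevin}).
For the power laws (\ref{power}), let $x_m$ be the elastic maximum compression, $U(x_m)=K$, and define
\begin{equation}\label{params}
\varepsilon\equiv\frac{2}{MV}\int_0^{x_m}\gamma(x)\sqrt{1-U(x)/K}\,dx,\qquad
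\sigma^2\equiv\varepsilon\,\frac TK .
\end{equation}
The quantity $2\varepsilon K$ is the work of the friction along the elastic trajectory.
For spheres we recover the usual expression
\[
\varepsilon=\left(\tfrac45\right)^{2/5}\mathrm B\!\left(\tfrac35,\tfrac32\right)\frac{\gamma_0}{M}\left(\frac Mk\right)^{3/5}V^{1/5},
\]
where $\mathrm B$ is the beta function.
Hence $\sigma\propto V^{-9/10}$.
We treat $\sigma\ll1$ and $\sigma\gg1$ in turn.

\subsection{The Gaussian regime}

Let $e_0$ be the restitution coefficient without noise, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{gauss}
For the power laws (\ref{power}), let $\delta\equiv\varepsilon+\sigma$ be sufficiently small.
Then $e_0=1-\varepsilon+O(\varepsilon^2)$, and
\begin{align}
P(e\le e_0+\sigma r)&=\Phi(r)+O(\delta^{1/3})\quad\text{uniformly in }r,\label{clt}\\
P(e>1)&=\Phi\bigl(-\sqrt{\varepsilon K/T}\bigr)+O(\delta^{1/3}).\label{super}
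\end{align}
If also $K\ge\sigma^2T$, then
\begin{align}
\langle e\rangle&=1-\varepsilon\left(1-\frac{T}{\nu K}\right)+O\bigl(\delta(\varepsilon+\sigma^2)\bigr),\label{mean}\\
\operatorname{Var}e&=\varepsilon\,\frac TK\,\bigl(1+O(\delta^{1/2})\bigr).\label{var}
\end{align}
All constants depend only on $\nu$.
\end{theorem}

At a fixed $K/T\ne1/\nu$ and sufficiently weak damping, the mean thus exceeds unity if and only if $K<T/\nu$.
For spheres this is $V<\sqrt{6T/5M}$, whatever the elastic and viscous constants.
The leading terms agree with the energy diffusion of Kramers\cite{Kramers} and the Gaussian kernel of Mel'nikov and Meshkov\cite{MM} in the theory of reaction rates.
The proof below controls the random duration and the non-smooth contact force, uniformly in $K/T$.

\begin{proof}
Define $\ell$ by $W(\ell)=u_0^2/2$, and put $z=y/\ell$ and $w=u/u_0$.
In this proof $t$ denotes the scaled time $u_0s/\ell$, and $\tau$ is measured in the same unit.
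Then
\begin{equation}\label{scaled}
dz=w\,dt,\qquad dw=-[F(z)+aw]\,dt+\theta\,dB,\qquad (z,w)|_{t=0}=(0,1),
\end{equation}
with $F(z)=\nu z^{\nu-1}/2$, $a=\ell/u_0$ and $\theta^2=aT/K$.
We set $F(z)=F(0)$ for $z<0$.

The elastic solution, with $a=\theta=0$, satisfies $w^2+z^\nu=1$ and returns at a time $t_0$.
Put $I=\int_0^{t_0}w^2dt=2\int_0^1\sqrt{1-z^\nu}\,dz$.
Integrating $d(zw)/dt=w^2-\nu z^\nu/2$ over the collision gives $\int_0^{t_0}z^\nu dt=2I/\nu$.
Together with (\ref{params}), this yields
\begin{equation}\label{virial}
t_0=(1+2/\nu)I,\qquad \varepsilon=aI,\qquad\sigma^2=\theta^2I .
\end{equation}

Let us first compare the paths on $[0,t_0+1]$.
On bounded sets,
\[
|F(z)-F(z')|\le C\bigl(1+|z'|^{-\alpha}\bigr)|z-z'|,
\]
where $\alpha=2-\nu$ if $1<\nu<2$, and $\alpha=0$ otherwise.
The elastic path has exactly two zeros, with slopes $\pm1$.
Any path which starts at zero and is close to it in $C^1$ also has two simple zeros.
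For such paths $\int|z|^{-\alpha}dt$ is uniformly bounded, and the second zero is a Lipschitz function of the path.
We may therefore use Gronwall's inequality with an integrable coefficient.
It shows first that the damped noiseless path lies within $Ca$ of the elastic one in $C^1$.
It shows next that the noisy path lies within $C\theta\max|B|$ of the damped one, as long as $\theta|B|$ has not exceeded a small constant $\eta$.

Let $t_*$ be the minimum of $\tau$, $t_0+1$ and the first time at which $\theta|B|=\eta$.
Put $J=\int_0^{t_*}w^2dt$ and $B^*=\max_{t\le t_0+1}|B(t)|$, and let $t_a$ and $J_a$ be the noiseless values of $\tau$ and $J$.
The comparison gives
\begin{equation}\label{stable}
|t_a-t_0|+|J_a-I|\le Ca,\qquad |t_*-t_a|+|J-J_a|\le C\theta B^* .
\end{equation}
Indeed, $t_*=\tau$ if $\theta B^*<\eta$.
Otherwise the second inequality holds because its left-hand side is bounded.
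The bounded variable $\tilde e\equiv(w^2+z^\nu)^{1/2}|_{t=t_*}$ thus satisfies
\begin{equation}\label{bad}
P(\tilde e\ne e)\le P(\theta B^*\ge\eta)\le C\exp(-c/\sigma^2).
\end{equation}

Next, It\^o's formula reads $d(w^2+z^\nu)=(\theta^2-2aw^2)\,dt+2\theta w\,dB$.
Without noise it gives $e_0^2=1-2aJ_a$, and hence $e_0=1-\varepsilon+O(\varepsilon^2)$.
With noise it gives
\[
Y\equiv\tilde e^2-e_0^2=\theta^2t_*-2a(J-J_a)+2\theta N,\qquad N=\int_0^{t_*}w\,dB .
\]
By the Dambis--Dubins--Schwarz theorem, $N=\beta(J)$ for a Brownian motion $\beta$, in a filtration for which $J$ is a stopping time.
The variable $G=\beta(I)/\sqrt I$ is standard normal, and $\langle(N-\sqrt I\,G)^2\rangle=\langle|J-I|\rangle\le C\delta$.
Moreover $\langle N\rangle=0$, $\langle N^2\rangle=\langle J\rangle$ and $\langle N^4\rangle\le C$.
With (\ref{stable}), we find
\begin{gather*}
\langle(Y-2\sigma G)^2\rangle\le C\sigma^2\delta,\qquad \langle Y^4\rangle\le C\sigma^4,\\
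\langle Y\rangle=\theta^2t_0+O(\sigma^2\delta+\varepsilon\sigma),\qquad
\langle Y^2\rangle=4\sigma^2+O(\sigma^2\delta).
\end{gather*}
For all $Y\ge-e_0^2$ we have
\[
\tilde e-e_0=\frac{Y}{2e_0}+O(Y^2)=\frac{Y}{2e_0}-\frac{Y^2}{8e_0^3}+O(|Y|^3).
\]
It follows that
\begin{equation}\label{l2}
\Bigl\langle\Bigl(\frac{\tilde e-e_0}{\sigma}-G\Bigr)^2\Bigr\rangle\le C\delta,\qquad
\langle\tilde e\rangle=e_0+\frac{\theta^2t_0-\sigma^2}{2}+O(\sigma^2\delta+\varepsilon\sigma).
\end{equation}
By (\ref{virial}), $(\theta^2t_0-\sigma^2)/2=\sigma^2/\nu$.
This proves (\ref{mean}) and (\ref{var}) with $\tilde e$ in place of $e$.

Chebyshev's inequality at the level $\delta^{1/3}$, together with (\ref{bad}), turns (\ref{l2}) into (\ref{clt}).
Equation (\ref{super}) follows because $(1-e_0)/\sigma=\sqrt{\varepsilon K/T}\,(1+O(\varepsilon))$ and $r\Phi'(r)$ is bounded.
Finally, if $K\ge\sigma^2T$, Theorem \ref{bound} gives $\langle e^4\rangle\le C\sigma^{-4}$.
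By (\ref{bad}) and the Cauchy--Schwarz inequality, $\langle(e-\tilde e)^2\rangle$ is then smaller than any power of $\sigma$.
Hence (\ref{mean}) and (\ref{var}) hold for $e$.
\end{proof}

\subsection{The limit of slow impacts}

For a given material, $\sigma$ diverges as $V\to0$, and the Gaussian law fails.
We now determine this limit for an arbitrary contact law.
Fix $R\in(0,1]$ such that
\begin{equation}\label{R}
R\max_{0\le y\le R^3}|W'(y)|\le1 .
\end{equation}
This choice does not depend on $V$.

\begin{theorem}\label{slow}
There is an absolute constant $C$ such that, for every contact law and every Borel set $S\subset(0,\infty)$,
\begin{equation}\label{tv}
\Bigl|P(e\in S)-\int_S\rho(r)\,dr\Bigr|\le C\sqrt{u_0/R},
\end{equation}
with $\rho$ given by (\ref{mckean}).
In particular,
\begin{equation}\label{universal}
\lim_{V\to0}P(e>1)=\frac12+\frac{\sqrt3}{2\pi}\ln(2+\sqrt3)\simeq0.863 .
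\end{equation}
Moreover, $\sqrt{u_0}\,\langle e\rangle$ has a finite positive limit as $V\to0$.
\end{theorem}

For the power laws, the largest admissible $R$ makes the error in (\ref{tv}) of order $(K/T)^{1/4}+\sigma^{-\nu/(3\nu-2)}$.
Since $K/T=\varepsilon/\sigma^2$, Theorems \ref{gauss} and \ref{slow} cover all weakly damped collisions except the crossover at $\sigma\sim1$.

Belan {\it et al.}\cite{Belan} noticed that, without systematic forces, McKean's law persists for a noise intensity which depends on the position.
The exponent $1/2$ is the known boundary exponent of the kinetic Fokker--Planck equation.\cite{GJW,Ramil,KW}
Here the reduced force $W'$ needs only to be continuous, and the limit of the mean is obtained from Lemma \ref{mono}.

\begin{proof}
We may assume $u_0<R/2$.
Let $\zeta$ be the minimum of $\tau$, $R^2$ and the first time at which $|u|=R$.
Before $\zeta$ we have $0\le y\le R^3$, so $|W'(y)+u|\le2/R$.
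By Girsanov's formula, switching this drift on for a time $s$ costs a relative entropy of at most $s/R^2$.
By Pinsker's inequality, it changes the probability of any event by at most $\sqrt s/R$.

Let $P^{(n)}$ be the law of the path stopped at $\zeta$, when the drift is switched on only at the time $s_n=2^{-n}R^2$.
Then $P^{(0)}$ is the free law, and $P^{(n)}$ converges to the true law in total variation.
The dynamics of $P^{(n)}$ and $P^{(n-1)}$ differ only during $[s_n,2s_n]$, and only for paths which have survived the free motion up to $s_n$.
By (\ref{survival}), their distance is at most
\[
P^0_{u_0}(\tau>s_n)\,\frac{\sqrt{s_n}}R\le C\,2^{-n/4}\sqrt{u_0/R}.
\]
Summing over $n$, we see that the true and the free stopped paths are within $C\sqrt{u_0/R}$ in total variation.

It remains to bound $P^0_{u_0}(\zeta<\tau)$.
Suppose that the free process reaches $|u|=R$ before $\tau$.
With a conditional probability of at least an absolute constant $c>0$, it then keeps $|u|>R/2$ for a further time $R^2$.
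In that case $\tau>R^2$ or $\hat u>R/2$.
By (\ref{mckean}) and (\ref{survival}),
\[
P^0_{u_0}(\zeta<\tau)\le(1+c^{-1})\bigl[P^0_{u_0}(\tau>R^2)+P^0_{u_0}(\hat u>R/2)\bigr]\le C\sqrt{u_0/R}.
\]
On the event $\zeta=\tau$, the stopped path determines $e$.
This proves (\ref{tv}).
Equation (\ref{universal}) follows from
\[
\int_0^1\rho(r)\,dr=\frac3{2\pi}\int_0^1\frac{2x^4\,dx}{1+x^6}
=\frac3{2\pi}\left[\frac\pi3-\frac{\ln(2+\sqrt3)}{\sqrt3}\right].
\]

Let us turn to the mean, and write $C'=C/\sqrt R$.
By (\ref{tv}), all limit points of $Q_u(b)/\sqrt u$ as $u\to0$ lie within $C'$ of $(3/\pi)b^{-1/2}$.
Fix $b'>0$ and take a small $b<b'$.
By Lemma \ref{mono}, $Q_u(b')/Q_u(b)$ converges as $u\to0$.
Therefore
\[
\limsup_{u\to0}\frac{Q_u(b')}{\sqrt u}\le\frac{3+\pi C'\sqrt b}{3-\pi C'\sqrt b}\,\liminf_{u\to0}\frac{Q_u(b')}{\sqrt u}.
\]
Letting $b\to0$, we find that $Q_u(b')/\sqrt u$ has a finite limit $\chi(b')$, which is positive for small $b'$.

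For $b\le1$ we have $Q_u(b)/\sqrt u\le(3/\pi)b^{-1/2}+C'$.
For $b>1$ and $u\le1$, Lemma \ref{mono} and Theorem \ref{bound} give
\[
\frac{Q_u(b)}{\sqrt u}\le\frac{Q_u(1)}{\sqrt u}\,\frac{Q_1(b)}{Q_1(1)}\le C''\exp(-b^2/2).
\]
By dominated convergence,
\[
\sqrt{u_0}\,\langle e\rangle=\int_0^\infty\frac{Q_{u_0}(b)}{\sqrt{u_0}}\,db\;\longrightarrow\;\int_0^\infty\chi(b)\,db\in(0,\infty).\qedhere
\]
\end{proof}

The order $\sqrt{u_0}$ in (\ref{tv}) cannot be improved, because $\chi(b)\le C''\exp(-b^2/2)<(3/\pi)b^{-1/2}$ for large $b$.

\section{Discussion and conclusion}

Let us compare these results with the simulations of ref.~\cite{HK}.
The Gaussian shape reported there is a consequence of the Langevin equation when $\varepsilon$ and $\sigma$ are small.
Within this description, the mean and the variance are no longer independent fitting parameters as in ref.~\cite{KH09}.
For spheres, eqs.~(\ref{mean}) and (\ref{var}) give, to leading order,
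\[
1-\langle e\rangle\simeq\left(\frac KT-\frac35\right)\operatorname{Var}e ,
\]
which contains no material constant.
The thermal correction to the $V^{1/5}$ law is proportional to $TV^{-9/5}$, rather than a constant offset.

The suppression of super-elastic events by cohesion is also reproduced.
Suppose that a frictionless attraction of depth $D$ acts outside the contact.
The contact then begins with the energy $K+D$.
As long as $\delta$ is small at this energy, the probability of a gain in the first contact is (\ref{super}) with $K$ replaced by $K+D$.
It decreases with $D$, since $\varepsilon K\propto K^{11/10}$ for spheres.

One observation is not reproduced.
Reference~\cite{HK} reports $\langle e\rangle=1.04$ for two clusters of 682 atoms at $V=T=0.02$ in Lennard-Jones units, where $K/T=3.41$.
This value respects the bound $\langle e\rangle\le1.14$ from Theorem \ref{bound}.
However, $K/T$ is far above $3/5$, so the weakly damped quasi-static theory with equilibrium noise gives $\langle e\rangle<1$.
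A metastable initial structure\cite{KH12} is one possible cause.
Theorem \ref{dimer} shows that a mean above unity at a sharp speed does not by itself prove a departure from equilibrium.

Theorems \ref{bound}, \ref{gauss} and \ref{slow} are statements about eq.~(\ref{langevin}), which we have not derived from atomic dynamics.
This equation omits rotation, memory and adhesive hysteresis.
In particular, the slow limit can describe real clusters only while the contact outlasts the correlation time of the random force, and while a smooth contact law remains meaningful.

In conclusion, the energy gained in a Langevin collision at any sharp speed is stochastically bounded by an exponential variable of mean $T$, and this bound is optimal.
For general Hamiltonian clusters there is no such bound.
In the Langevin description, the restitution coefficient of weakly damped collisions is Gaussian with variance $\varepsilon T/K$ when this variance is small.
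As $V\to0$, it follows McKean's law for every contact law, about $86\%$ of the rebounds are super-elastic, and the mean diverges as $V^{-1/2}$.

\end{document}
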